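\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\bf Charm Production in Hadronic and Heavy-Ion Collisions\\
at LHC Energies: Bounds to All Orders in $\alpha_s\ln(1/x)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.4true in

\begin{abstract}
We derive bounds on inclusive charm production in heavy-ion collisions
which need no extrapolation of the gluon density, in a nucleon or in a
nucleus, to low $x$. We work at leading twist and include the leading
high-energy logarithms to all orders in $\alpha_s$. To this accuracy we
prove that the charm rapidity distribution is a positive definite scalar
product of the two gluon densities. At central rapidity the nuclear
modification factors therefore satisfy $R_{AA}\geq R_{pA}^2$ for
{\em any} form of nuclear shadowing. The bound is optimal and does not
depend on the charm mass or on the choice of scales. We also bound
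$R_{AA}-R_{pA}^2$ from above. We find that this difference first appears
at $O(\alpha_s^4)$, and that cross sections truncated at $O(\alpha_s^3)$
give it the wrong sign. We obtain the corresponding limits on the
{\em effective} K-factor, the $A$-dependence, the yield in central
collisions and the shape of the rapidity distribution, and we evaluate
the Pb-Pb limits from the measured p-Pb cross section.
\end{abstract}
\vfil\eject

\noindent{\bf 1. Introduction}
\medskip

The number of charm quarks made in the first hard scatterings of a
heavy-ion collision is a basic input to the study of the quark-gluon
plasma. It normalizes charmonium production, and it is the background to
any charm made by the plasma itself. Sarcevic and Valerio [1] calculated
this background by combining the $O(\alpha_s^3)$ cross sections [2] with
a parametrization of nuclear shadowing. At the LHC they found, in the
central rapidity region, a hadronic K-factor of $2.5$ and an in-medium
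K-factor of $1.1$. They also found that the result changes by a factor of
about six with the low-$x$ extrapolation of the gluon density.

Both ingredients have since been improved. The total cross section is
known to $O(\alpha_s^4)$ [3] and has recently been compared with all
available charm data [4], while nuclear parton densities now include LHC
measurements [5]. Nevertheless, the $O(\alpha_s^4)$ terms enhance the
cross section by up to a factor of two [4], and the uncertainties due to
the scales and to the nuclear gluon density remain large [6]. For this
reason the recent study of the charm background in Ref.~6 also uses the
rule
\begin{equation}
R_{AA}(y)\approx R_{pA}(y)\,R_{pA}(-y),
\label{rule}
\end{equation}
where $R_{AB}$ is the cross section per nucleon pair divided by the p-p
cross section. The ALICE Collaboration used this rule earlier for the
$J/\psi$ [7], and for other hard probes it has been examined numerically
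with particular sets of nuclear parton densities [8]. It is an
assumption, because the two nuclei enter the cross section through a
convolution. To our knowledge, neither the sign nor the size of its error
has been established without choosing the gluon densities.

In this paper we obtain both, in the high-energy limit. Our main result
is that for the $p_T$-integrated distribution at $y=0$,
\begin{equation}
R_{pA}^2+\tfrac14\Delta^2\ \leq\ R_{AA}\ \leq\ R_{pA}^2+4\Delta^2 .
\label{main}
\end{equation}
Here $\Delta$, defined in Eq.~(\ref{Delta}), is the spread of the
shadowing factor over the transverse distances probed by the charm pair.
In particular $R_{AA}\geq R_{pA}^2$, which involves only measurable
quantities. We assume the leading-twist high-energy factorization of
Ref.~9, at leading logarithmic accuracy, and we take the hard kernel from
Ball and Ellis [10]. The new step is the proof that this kernel is
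positive definite.

In Section 2 we write down the resummed cross section and prove its
positivity. In Section 3 we treat the nuclear geometry and nuclear
shadowing, derive Eq.~(\ref{main}) and apply it to Pb-Pb collisions. In
Section 4 we discuss the rapidity distribution and the effective
K-factor, compare with the $O(\alpha_s^3)$ approximation and describe the
effects that we neglect. Section 5 contains our conclusions.

\bigskip
\noindent{\bf 2. The Cross Section for Charm Production at High Energies}

\medskip
\noindent{\bf a) The Resummed Cross Section}
\medskip

We denote by $\Sigma_{AB}(\sqrt s,y)$ the rapidity distribution
$d\sigma_c/dy$ per nucleon pair for beams $A$ and $B$. High-energy
factorization [9] gives
\begin{equation}
\Sigma_{AB}=\int\frac{dM_T^2}{M_T^2}\frac{dk_1^2}{k_1^2}
\frac{dk_2^2}{k_2^2}\,
\frac{\partial G_A(x_1,k_1^2)}{\partial\ln k_1^2}\,
\frac{\partial G_B(x_2,k_2^2)}{\partial\ln k_2^2}\,
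\hat\sigma(M_T,k_1,k_2),
\label{fact}
\end{equation}
where $G=xg$ is the gluon momentum density per nucleon, $M_T$ and $y$ are
the transverse mass and rapidity of the pair, and
$x_{1,2}=M_Te^{\pm y}/\sqrt s$. The function $\hat\sigma$ is the
azimuthally averaged cross section for $g^*g^*\rightarrow c\bar c$ with
gluon transverse momenta $k_1$ and $k_2$.

Rescaling $x_1$ or $x_2$ by a number of order one changes only terms with
fewer powers of $\ln(1/x)$. At leading logarithmic accuracy we may
therefore set
\begin{equation}
x_{1,2}=\frac{2m_c}{\sqrt s}\,e^{\pm y}
\label{x12}
\end{equation}
in the densities, and identify the rapidity of the quark with that of the
pair. The $M_T$ integral then acts on $\hat\sigma$ alone. (The
resummation of rapidity distributions is developed in Ref.~11.)

We write each density as a Mellin integral,
\begin{equation}
G(k^2)=\int_{{\rm Re}\,\gamma=c}\frac{d\gamma}{2\pi i}\,
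\tilde G(\gamma)\left(\frac{k^2}{m_c^2}\right)^{\gamma},
\qquad 0<c<\tfrac12 ,
\end{equation}
and require only that $G$ be real and that $\gamma\tilde G(\gamma)$ be
absolutely integrable. This is true for a smooth density which, with its
derivatives in $\ln k^2$, vanishes like $k^2$ at small $k$ and grows more
slowly than any power at large $k$. Pure powers $(k^2)^\gamma$ with
$0\leq\gamma<\frac12$ are also allowed. Nothing is assumed about the
form of the $x$-dependence. Eq.~(\ref{fact}) becomes
$\Sigma_{AB}=(G_A(x_1),G_B(x_2))$, with the symmetric bilinear form
\begin{equation}
(G_1,G_2)=\frac{1}{m_c^2}\int\frac{d\gamma_1}{2\pi i}
\frac{d\gamma_2}{2\pi i}\,\tilde G_1(\gamma_1)\,\tilde G_2(\gamma_2)\,
h(\gamma_1,\gamma_2).
\label{form}
\end{equation}

The function $h$ is given in Eqs.~(3.12) and (3.14) of Ref.~10. For three
colors, and with $\nu=\gamma_1+\gamma_2$, it reads
\begin{equation}
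h=\frac{\pi\alpha_s^2}{8}\,H
\prod_{i=1}^2\Gamma(1+\gamma_i)\Gamma(1-\gamma_i),\qquad
H=12\,T\,(1+U^2)-\tfrac23\,P\,U\,X,
\label{BE}
\end{equation}
where we have grouped the factors as
\begin{align}
T&=\frac{\Gamma(3-\nu)^2}{(1-\nu)\,\Gamma(6-2\nu)}, &
U&=\frac{\Gamma(1-\nu)}{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)},
\nonumber\\
P&=7-5\nu+3\gamma_1\gamma_2, &
X&=\phi(\gamma_1)\phi(\gamma_2),
\end{align}
with $\phi(\gamma)=\Gamma(1-\gamma)\Gamma(2-\gamma)/\Gamma(4-2\gamma)$.

Any correction that acts on one gluon alone can be absorbed into $G$ and
leaves our results unchanged. This includes a change of factorization
scheme, the use of running couplings $\alpha_s(k_1^2)\alpha_s(k_2^2)$,
gluons radiated by quarks, and higher-order or recombination terms in the
evolution of $G$.

\medskip
\noindent{\bf b) Positivity of the Kernel}
\medskip

We now show that $(G,G)>0$ for every $G\neq0$, including functions $G$ of
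varying sign such as the difference of two densities. This does not
follow from $\hat\sigma\geq0$, since a matrix with positive entries can
have negative eigenvalues. The difficulty is the negative term in
Eq.~(\ref{BE}).

We write $K\succeq0$ if
$\sum_{i,j}c_ic_j^*K(\gamma_i,\gamma_j^*)\geq0$ for every finite set of
points with ${\rm Re}\,\gamma_i<\frac12$ and all complex $c_i$, and
$K\succeq K'$ if $K-K'\succeq0$. We use three standard facts [12]. First,
$f(\gamma_1)f(\gamma_2)\succeq0$ whenever $f(\gamma^*)=f(\gamma)^*$.
Second, convergent sums and integrals of positive kernels, with positive
weights, are positive. Third, the pointwise product of two positive
kernels is positive (Schur's theorem), so that a relation $K\succeq K'$
may be multiplied by any positive kernel. The proof has four steps.

1) For ${\rm Re}\,\nu<1$, Gauss's formula for
${}_2F_1(\gamma_1,\gamma_2;1;1)$ gives
\begin{equation}
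U=1+V,\qquad
V=\sum_{n=1}^\infty\frac{(\gamma_1)_n(\gamma_2)_n}{(n!)^2}
\ \succeq\ \gamma_1\gamma_2\ \succeq\ 0,
\label{gauss}
\end{equation}
where $(\gamma)_n=\gamma(\gamma+1)\cdots(\gamma+n-1)$.

2) The duplication formula and Euler's Beta integral give
\begin{align}
T&=\frac{\sqrt\pi\,4^\nu(2-\nu)\Gamma(1-\nu)}{32\,\Gamma(\frac72-\nu)}
=\frac1{48}\int_0^1d\rho\,(2+\rho)\sqrt{1-\rho}
\left(\frac4\rho\right)^{\nu},
\label{Tint}\\
\phi(\gamma)&=\frac{\sqrt\pi\,4^\gamma\,\Gamma(1-\gamma)}
{8\,\Gamma(\frac52-\gamma)}
=\frac14\int_0^1d\rho\,\sqrt{1-\rho}\left(\frac4\rho\right)^{\gamma}.
\end{align}
Thus $T\succeq0$. For $f(\rho)=\sum_ic_i(4/\rho)^{\gamma_i}$ the Schwarz
inequality yields
\begin{equation}
\left|\frac14\int_0^1d\rho\,\sqrt{1-\rho}\,f\right|^2
\leq\frac{3J}{48}\int_0^1d\rho\,(2+\rho)\sqrt{1-\rho}\,|f|^2,
\end{equation}
where
\begin{equation}
J=\int_0^1d\rho\,\frac{\sqrt{1-\rho}}{2+\rho}
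=\sqrt3\,\ln(2+\sqrt3)-2=0.281\ldots<\frac3{10}.
\end{equation}
In terms of kernels this says that
\begin{equation}
0\preceq X\preceq\tfrac9{10}\,T .
\label{XT}
\end{equation}

3) Since $12+8\gamma_1\gamma_2-P=5(1+\gamma_1)(1+\gamma_2)$,
Eq.~(\ref{gauss}) implies $P\preceq12+8V$. We multiply this relation by
$UX\succeq0$, and Eq.~(\ref{XT}) by $(12+8V)U\succeq0$, and find
\begin{equation}
PUX\ \preceq\ (12+8V)UX\ \preceq\ \tfrac9{10}\,T\,(12+20V+8V^2)
\ \preceq\ 9\,T\,(1+U^2).
\label{upperPUX}
\end{equation}
In the last step we used $10(1+U^2)=20+20V+10V^2$.

4) We can also write $P=2(1-\nu)+2+3(1-\gamma_1)(1-\gamma_2)$, so that
\begin{equation}
PU=\frac{2\,\Gamma(2-\nu)+[\,2+3(1-\gamma_1)(1-\gamma_2)]\,\Gamma(1-\nu)}
{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)} .
\end{equation}
For $n=1,2$ we have
$\Gamma(n-\nu)=\int_0^\infty dt\,e^{-t}t^{n-1}t^{-\gamma_1}t^{-\gamma_2}
\succeq0$. Therefore $PUX\succeq0$.

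Inserting the last two results in Eq.~(\ref{BE}) gives
$6T(1+U^2)\preceq H\preceq12T(1+U^2)$. Because $0\preceq T\preceq TU^2$,
we conclude that
\begin{equation}
6\,TU^2\ \preceq\ H\ \preceq\ 24\,TU^2 .
\label{sandwich}
\end{equation}

The kernel $TU^2$ has a simple meaning. We define
\begin{equation}
{\cal G}(r)=\int\frac{d\gamma}{2\pi i}\,\tilde G(\gamma)\,
\frac{\Gamma(1+\gamma)}{\Gamma(1-\gamma)}
\left(\frac{4}{m_c^2r^2}\right)^{\gamma}.
\end{equation}
This is the Fourier-Bessel transform
$\int dk^2J_0(kr)\,\partial G/\partial k^2$, i.e.\ the gluon density seen
with transverse resolution $r$. We denote by $\langle\cdots\rangle$ the
average over $0<r<\infty$ with the positive weight
\begin{equation}
w(r)=\frac58\int_0^1d\rho\,(2+\rho)\sqrt{1-\rho}\;M^2r\,K_0(Mr),
\qquad M=\frac{2m_c}{\sqrt\rho},
\end{equation}
which falls exponentially for $r\gg1/2m_c$. From Eq.~(\ref{Tint}) and
$\int_0^\infty dt\,t^{1-2\nu}K_0(t)=4^{-\nu}\Gamma(1-\nu)^2$ we obtain
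\begin{equation}
\left\langle\left(\frac4{m_c^2r^2}\right)^{\nu}\right\rangle
=30\,T\,\Gamma(1-\nu)^2 ,
\end{equation}
and in particular $\langle1\rangle=1$. Consequently, if $H$ is replaced
by $TU^2$, Eq.~(\ref{form}) becomes
$(\pi\alpha_s^2/240m_c^2)\langle{\cal G}_1{\cal G}_2\rangle$.

For real $G$ we have $\tilde G(\gamma^*)=\tilde G(\gamma)^*$, so that
$(G,G)$ is a limit of the finite sums which define $\succeq$. The limit
exists, because Eq.~(\ref{sandwich}) and Stirling's formula give
$|h|\leq{\rm const}\,|\gamma_1\gamma_2|^{2c}$ on the contours. We arrive
at
\begin{equation}
\tfrac14\,\sigma_0\,\langle{\cal G}^2\rangle\ \leq\ (G,G)\ \leq\
\sigma_0\,\langle{\cal G}^2\rangle,\qquad
\sigma_0=\frac{\pi\alpha_s^2}{10\,m_c^2}.
\label{norm}
\end{equation}
As a check, $G=1$ gives the Born value
$(G,G)=\frac{181}{216}\sigma_0$, which lies in this range.

The left side of Eq.~(\ref{norm}) vanishes only if $\tilde G=0$. The
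charm cross section is therefore a scalar product, and any two gluon
densities obey
\begin{equation}
(G_1,G_2)^2\leq(G_1,G_1)\,(G_2,G_2),
\label{CS}
\end{equation}
with equality only if they are proportional as functions of $k^2$.

\bigskip
\noindent{\bf 3. Bounds on Charm Production in Nuclear Collisions}

\medskip
\noindent{\bf a) Nuclear Geometry}
\medskip

In this section we take $y=0$, so that all densities are evaluated at the
same $x=2m_c/\sqrt s$. Let $g_A(\vec b)$ be the gluon density of the
nucleus per unit transverse area, with $\int d^2b\,g_A=A\,G_A$. In
Refs.~1 and 6 it is taken to be the thickness function times $G_A$, which
makes shadowing the same at the center of the nucleus and at its edge. We
do not need this assumption.

Neglecting the size of a nucleon in comparison with that of the nucleus,
the number of charm pairs per unit rapidity in a p-A collision at impact
parameter $\vec b$ is $N^{pA}(\vec b)=(G_p,g_A(\vec b))$. In a head-on
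collision of two identical spherical nuclei it is
$N^{AA}(0)=\int d^2b\,(g_A(\vec b),g_A(\vec b))$. Applying
Eq.~(\ref{CS}) at each $\vec b$, we find
\begin{equation}
N^{AA}(0)\geq\frac1{\Sigma_{pp}}\int d^2b\,[N^{pA}(\vec b)]^2 .
\end{equation}
The integral of $N^{pA}$ over $\vec b$ is $A\Sigma_{pA}$. If the nucleus
is contained in a disc of radius $b_A$, the Schwarz inequality for the
$\vec b$ integral gives
\begin{equation}
N^{AA}(0)\geq\frac{A^2}{\pi b_A^2}\,\frac{\Sigma_{pA}^2}{\Sigma_{pp}} .
\label{central}
\end{equation}
Minimum bias p-A data thus set a lower limit on the charm yield of
central A-A collisions, whatever the spatial dependence of shadowing.

\medskip
\noindent{\bf b) Arbitrary Nuclear Shadowing}
\medskip

For minimum bias collisions we have $R_{pA}=(G_p,G_A)/(G_p,G_p)$ and
$R_{AA}=(G_A,G_A)/(G_p,G_p)$. Completing the square in a real parameter
$\xi$ gives the identity
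\begin{equation}
R_{AA}-R_{pA}^2=\min_\xi\frac{(G_A-\xi G_p,\,G_A-\xi G_p)}{(G_p,G_p)},
\label{schur}
\end{equation}
with the minimum at $\xi=R_{pA}$. We define
\begin{equation}
\Delta^2=\min_\xi\frac{\langle({\cal G}_A-\xi{\cal G}_p)^2\rangle}
{\langle{\cal G}_p^2\rangle}.
\label{Delta}
\end{equation}
This is the variance of the shadowing factor
${\cal G}_A(r)/{\cal G}_p(r)$ with the weight $w\,{\cal G}_p^2$. By
Eq.~(\ref{norm}), for each $\xi$ the ratio in Eq.~(\ref{schur}) lies
between $\frac14$ and $4$ times the ratio in Eq.~(\ref{Delta}).
Minimizing over $\xi$ proves Eq.~(\ref{main}).

It follows that
\begin{equation}
R_{AA}\geq R_{pA}^2,\qquad{\rm i.e.}\qquad
\Sigma_{AA}\geq\frac{\Sigma_{pA}^2}{\Sigma_{pp}} .
\label{floor}
\end{equation}
The gluon densities, $\alpha_s$ and $m_c$ have all dropped out. No
stronger lower bound can be formed from $R_{pA}$ alone, because
$G_A=R_{pA}G_p$ gives equality. That special case is the analog of
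Regge-pole factorization [13], and Eq.~(\ref{main}) shows that it is the
only case of equality. The upper bound shows that the error of
Eq.~(\ref{rule}) is controlled by the scale dependence of shadowing and
not by its strength. For example, any shadowing with $\Delta\leq0.1$ has
$0\leq R_{AA}-R_{pA}^2\leq0.04$. We do not claim that the constants
$\frac14$ and $4$ are optimal.

The lower bound can be raised with data at other energies. Let
$v_i=(G_p(x_i),G_A(x))$ and $Q_{ij}=(G_p(x_i),G_p(x_j))$ for several
small values $x_i$. By Eq.~(\ref{x12}), each of these numbers is a p-A or
p-p rapidity distribution at some $\sqrt s$ and $y$. Projecting $G_A(x)$
on the $G_p(x_i)$, taken to be linearly independent, we obtain
\begin{equation}
\Sigma_{AA}\geq\sum_{i,j}v_i\,(Q^{-1})_{ij}\,v_j ,
\end{equation}
and the right side cannot decrease when a point is added. The case of a
single point already removes the need for equal collision energies. For
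instance, p-Pb data at $8.16$ TeV and zero {\em laboratory} rapidity,
together with p-p data at $13$ TeV, bound the Pb-Pb cross section at
$5.12$ TeV.

We now evaluate Eq.~(\ref{floor}). At $\sqrt s=5.02$ TeV the ALICE
Collaboration [14] has measured $R_{pPb}=0.91\pm0.11$ and
$\Sigma_{pPb}=1.06^{+0.14}_{-0.12}$ mb for the sum of the charm hadrons.
We have combined the quoted errors in quadrature and divided the cross
section by $A=208$. Taking the measured interval, $-0.96<y<0.04$, to
represent $y=0$, we find
\begin{equation}
R_{PbPb}\geq0.83\pm0.20,\qquad
\Sigma_{PbPb}\geq0.96\pm0.24\ {\rm mb}.
\label{numbers}
\end{equation}
The errors are experimental. In the second limit, $R_{pPb}\Sigma_{pPb}$,
we have added the relative errors linearly because the two factors are
correlated. These are the values which Eq.~(\ref{rule}) would give as
estimates. We have shown that no choice of gluon densities which
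reproduces the p-p and p-Pb cross sections can give less.

If we write
$d\sigma_c^{AA}/dy=A^{\alpha_{eff}}d\sigma_c^{pp}/dy$, then
Eq.~(\ref{numbers}) means $\alpha_{eff}\geq1.96\pm0.04$ for minimum bias
collisions. For a lead nucleus with a sharp edge at $b_A=7.1$ fm,
Eq.~(\ref{central}) gives at least $26\pm7$ charm pairs per unit rapidity
in a head-on collision.

\bigskip
\noindent{\bf 4. Rapidity Distributions and the Effective K-Factor}
\medskip

At nonzero rapidity the two beams are probed at different $x$. From
Eqs.~(\ref{x12}) and (\ref{CS}) we find, as long as both $x_1$ and $x_2$
are small,
\begin{equation}
\Sigma_{AB}(\sqrt s,y)^2\leq
\Sigma_{AA}(\sqrt s\,e^{-y},0)\;\Sigma_{BB}(\sqrt s\,e^{y},0).
\label{rap}
\end{equation}
For $A=B$ this has two consequences. The first is a lower bound on the
central cross section at an energy which has not been reached, in terms
of data at lower energies. For example,
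$\Sigma_{pp}(96\ {\rm TeV},0)\geq
\Sigma_{pp}(13\ {\rm TeV},2)^2/\Sigma_{pp}(1.76\ {\rm TeV},0)$.
The second concerns the dip at $y=0$, which was found in Ref.~1 for Au-Au
collisions with a singular gluon density. If $\ln\Sigma_{AA}(\sqrt s,0)$
is a concave function of $\ln s$, the right side of Eq.~(\ref{rap}) is at
most $\Sigma_{AA}(\sqrt s,0)^2$, and there is no dip. A dip is possible
only if the effective power with which the central cross section grows
increases with energy somewhere in the relevant range.

Following Ref.~1, we define the {\em effective} K-factor as
$K_{AB}=\Sigma_{AB}/\Sigma_{pp}^{LO}$. At $y=0$, Eq.~(\ref{floor})
becomes
\begin{equation}
K_{AA}\geq K_{pA}^2/K_{pp}=R_{pA}^2\,K_{pp}.
\end{equation}
The ratio $K_{AA}/K_{pp}=0.44$, obtained in Ref.~1 for gold at $7$ TeV,
would require $R_{pA}\leq0.66$. This is about two standard deviations
below the value measured for lead at $5.02$ TeV.

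To see at which order Eq.~(\ref{rule}) fails, we consider
\begin{equation}
S(y)=\frac{R_{AA}(y)}{R_{pA}(y)R_{pA}(-y)} .
\end{equation}
Each power of $\gamma_i$ in $h$ acts on a density as
$\partial/\partial\ln k^2$, and by the evolution equation it brings one
power of $\alpha_s\ln(1/x)$. With $\zeta_2=\pi^2/6$, the expansions that
we need are
\begin{gather}
30\,T=1+\tfrac{77}{30}\nu+\left(\tfrac{1231}{225}-\zeta_2\right)\nu^2
+\ldots,\nonumber\\
U=1+\zeta_2\gamma_1\gamma_2+\ldots,\qquad
6\,\phi(\gamma)=1+\tfrac83\gamma+\ldots
\end{gather}
They give
\begin{equation}
\frac{h}{h(0,0)}=1+a\,(\gamma_1+\gamma_2)+a_{11}\gamma_1\gamma_2
+a_{20}(\gamma_1^2+\gamma_2^2)+\ldots,
\end{equation}
with $a=\frac{7291}{2715}$ and
$181\,a_{11}=\frac{502417}{225}-251\zeta_2$. These values agree with the
high-energy coefficients listed in Ref.~15. In $\ln S$ all terms that
refer to a single beam cancel, among them the term with $a_{20}$. Let
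$\gamma_{A}$ and $\gamma_p$ be the values of
$\partial\ln G/\partial\ln k^2$ for the nucleus and the proton at
$k=m_c$, and $\delta\gamma=\gamma_A-\gamma_p$. Then
\begin{equation}
\ln S=\kappa\,\delta\gamma(x_1)\,\delta\gamma(x_2)+\ldots,\qquad
\kappa=a_{11}-a^2=\frac{4197644}{819025}-\frac{251\pi^2}{1086}=2.844 .
\label{kappa}
\end{equation}
The leading logarithms thus first violate Eq.~(\ref{rule}) in the
$O(\alpha_s^4)$ cross section.

Suppose instead that each cross section is truncated at $O(\alpha_s^3)$
before the ratio is formed. With factorization scale $\mu$, its leading
logarithmic part is proportional to
$G_AG_B[1+a_\mu(\gamma_A+\gamma_B)]$, where $a_\mu=a-\ln(\mu^2/m_c^2)$
and the densities and slopes are taken at $k=\mu$. This gives
\begin{equation}
S(0)\big|_{O(\alpha_s^3)}=1-\left[\frac{a_\mu\,\delta\gamma}
{1+a_\mu(\gamma_A+\gamma_p)}\right]^2\leq1 .
\label{NLO}
\end{equation}
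No choice of scale reproduces the positive excess of the resummed result.

As an illustration we take pure powers, for which the result to all
orders is
$S(0)=H(\gamma_p,\gamma_p)H(\gamma_A,\gamma_A)/H(\gamma_p,\gamma_A)^2$.
We choose $\gamma_p=0.2$ and $\gamma_A=0.3$, so that a shadowing factor
of $0.7$ rises to $0.8$ when the scale is doubled. The three values of
$H$ are $2.450$, $6.506$ and $3.776$, and $S(0)=1.12$, whereas
Eq.~(\ref{NLO}) with $\mu=m_c$ gives $0.99$. The difference matters for
the proposal of Ref.~6, in which an excess over Eq.~(\ref{rule}) measures
charm production in the pre-equilibrium stage, estimated there at
$10$--$50\%$. Hard scattering alone can produce an excess at the lower
end of this range.

Finally, we discuss what our proof does not cover. It does not apply at
fixed $p_T$, and at RHIC, where $x\approx10^{-2}$, the high-energy
approximation is marginal. Like the calculations of Refs.~1 and 4, it
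omits higher-twist effects such as rescattering of the pair in the
nuclei, which need not be small for charm. It also omits the subleading
logarithms that couple the two beams, and $q\bar q$ annihilation. These
last terms keep the cross section bilinear in the parton densities, so
their effect on $R_{AA}-R_{pA}^2$ is also of second order in the
difference between the shapes of the nuclear and proton densities. We
have not determined its sign.

One such term can be calculated easily. We take the Born cross section
for gluon fusion with exact kinematics, at fixed quark rapidity, and with
$G_i\propto x^{-\lambda_i}$. We put $x_1=m_Te^{y}/z\sqrt s$,
$x_2=m_Te^{-y}/(1-z)\sqrt s$, $v=m_c^2/m_T^2$ and $t=z(1-z)$, where $m_T$
is the transverse mass of the quark. Apart from factors that cancel in
$S$, the Born matrix element [2] gives
\begin{equation}
C=\int_0^1\!dv\!\int_0^1\!dz\;v^{(\lambda_1+\lambda_2)/2}
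z^{\lambda_1}(1-z)^{\lambda_2}
\left(1-\tfrac94t\right)\left[1-2t+4tv(1-v)\right],
\end{equation}
which is a finite sum of Beta functions. At $\lambda_1=\lambda_2=0$ we
find $C=\frac{181}{360}$, $\partial_1C/C=-1.645$ and
$\partial_1\partial_2C/C=1.913$. For small exponents this gives
$\ln S=-0.79\,(\lambda_A-\lambda_p)^2$. The sign is negative, so that
Eq.~(\ref{floor}) is not exact beyond the accuracy we have stated.
However, for a shadowing factor which changes by $11\%$ per decade of
$x$, the effect is only $0.2\%$. We have not calculated the mixed term
proportional to $\delta\gamma\,(\lambda_A-\lambda_p)$, or the
$O(\alpha_s)$ correction to $\kappa$.

\bigskip
\noindent{\bf 5. Conclusions}
\medskip

We have shown that, at leading twist and to all orders in
$\alpha_s\ln(1/x)$, the charm rapidity distribution is a positive
definite scalar product of the gluon densities of the two beams. At
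central rapidity this replaces the assumed relation
$R_{AA}\approx R_{pA}^2$ by the two-sided bound of Eq.~(\ref{main}). The
lower limit, $R_{AA}\geq R_{pA}^2$, is optimal. It is free of the low-$x$
extrapolation, the shadowing model, the charm mass and the choice of
scales, which dominate the uncertainty of direct calculations. With
present data it gives $R_{PbPb}\geq0.83\pm0.20$ at $5.02$ TeV. We have
found that the excess over this limit begins at $O(\alpha_s^4)$, with the
coefficient given in Eq.~(\ref{kappa}), and that truncation at
$O(\alpha_s^3)$ reverses its sign. We have also obtained a limit for
central collisions that holds for any spatial dependence of shadowing,
and a necessary condition for a dip in the rapidity distribution.

More precise p-p and p-Pb measurements will sharpen these limits
directly. A total charm yield in Pb-Pb collisions well below them could
not be explained by adjusting the gluon densities in Eq.~(\ref{form}). It
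would point to large subleading corrections, to a failure of
leading-twist factorization, or to a loss of charm in the medium.

\bigskip
\centerline{\bf References}
\vskip 0.2true in

\noindent
[1] I. Sarcevic and P. Valerio, {\it Charm Production in Hadronic and
Heavy-Ion Collisions at RHIC and LHC Energies to $O(\alpha_s^3)$},
preprint AZPH-TH/94-20 (1994).
\vskip 0.12true in\noindent
[2] P. Nason, S. Dawson and R. K. Ellis, Nucl. Phys. {\bf B303} (1988)
607; {\bf B327} (1989) 49.
\vskip 0.12true in\noindent
[3] M. Czakon, P. Fiedler and A. Mitov, Phys. Rev. Lett. {\bf 110} (2013)
252004.
\vskip 0.12true in\noindent
[4] D. d'Enterria, F. Hekhorn, I. Helenius, V. D. Le and H. Paukkunen,
arXiv:2605.16019.
\vskip 0.12true in\noindent
[5] K. J. Eskola, P. Paakkinen, H. Paukkunen and C. A. Salgado,
Eur. Phys. J. {\bf C82} (2022) 413.
\vskip 0.12true in\noindent
[6] M. Coquet, T. Faure, S. Schlichting, M. Spier and M. Winn,
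arXiv:2606.10206.
\vskip 0.12true in\noindent
[7] ALICE Collaboration, arXiv:1308.6726.
\vskip 0.12true in\noindent
[8] F. Jonas, C. Loizides, A. Mazeliauskas, P. Paakkinen and
N. Strangmann, arXiv:2602.15928; D. Sekihata and M. Coquet,
arXiv:2612.44472.
\vskip 0.12true in\noindent
[9] S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. {\bf B366}
(1991) 135; J. C. Collins and R. K. Ellis, Nucl. Phys. {\bf B360} (1991)
3.
\vskip 0.12true in\noindent
[10] R. D. Ball and R. K. Ellis, JHEP {\bf 05} (2001) 053,
hep-ph/0101199.
\vskip 0.12true in\noindent
[11] F. Caola, S. Forte and S. Marzani, arXiv:1010.2743; F. Silvetti and
M. Bonvini, arXiv:2211.10142.
\vskip 0.12true in\noindent
[12] I. Schur, J. Reine Angew. Math. {\bf 140} (1911) 1; N. Aronszajn,
Trans. Amer. Math. Soc. {\bf 68} (1950) 337.
\vskip 0.12true in\noindent
[13] M. Gell-Mann, Phys. Rev. Lett. {\bf 8} (1962) 263; V. N. Gribov and
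I. Ya. Pomeranchuk, Phys. Rev. Lett. {\bf 8} (1962) 343.
\vskip 0.12true in\noindent
[14] ALICE Collaboration, arXiv:2405.14571.
\vskip 0.12true in\noindent
[15] S. Moch, P. Uwer and A. Vogt, arXiv:1203.6282, Eqs.~(9), (13) and
(25).

\end{document}
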